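# The Atiyah–Patodi–Singer theorem on arbitrary complete manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an Atiyah–Patodi–Singer formula for complete manifolds with non-compact boundary, with no hypothesis on curvature, injectivity radius or volume growth. For two operators that agree outside compact sets, the difference of the APS indices is a local integral plus a spectral relative eta term. The formula comes from a heat trace identity that holds even for non-Fredholm operators. We deduce the Braverman–Shi conjecture in all dimensions, and an index formula for every Callias-type APS problem. We also obtain an $L^2$-index theorem under positive scalar curvature that need not be uniformly positive.

## 1. Introduction

The theorem of Atiyah, Patodi and Singer [APS] computes the index of a boundary value problem on a compact manifold as a local integral plus a spectral invariant of the boundary. Braverman and Shi [BS1, BS2] took up the problem on an arbitrary complete manifold with non-compact boundary. They proved that the APS problem of a strongly Callias-type operator is Fredholm, and used its index to *define* a relative eta invariant. They conjectured [BS1, §8] that this invariant is the value at zero of the relative eta function of Bunke and Müller [Bu, Mü], whenever that value exists.

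The best previous results are the following.

- Fox and Haskell [FH] proved an APS formula under bounded geometry and further conditions that make the heat operators trace class.
- Shi [S1, Theorem 1.2] proved the conjecture for operators with the same domain, assuming bounded sectional curvature and a lower bound on the Weitzenböck term. For different domains he proved it modulo $2\mathbb Z$, under stronger assumptions.
- Shi [S2, Theorem 1.2] proved an index formula for spin cobordisms between two metrics of uniformly positive scalar curvature and bounded sectional curvature. He raised the problem of removing the curvature bound.
- Bär and Bandara [BB] developed the Fredholm theory for general non-compact boundaries. For compact boundary, the Callias-type APS index was computed in [S0].
- Trace formulas for non-Fredholm operators $\partial_r+A(r)$, with $A(r)$ acting on a fixed Hilbert space, are proved in [CLPS, FK].

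We keep the product structure near the boundary assumed in [APS, BS1]. We impose no bounds on the geometry.

### Setting

All manifolds are complete Riemannian manifolds. A first-order elliptic differential operator $D$ between Hermitian bundles on $M$ is *admissible* if:

1. $|[D,\varphi]|\le|d\varphi|$ for all real functions $\varphi$;
2. on an isometric collar $[0,\varepsilon]\times N$ of $N=\partial M$ we have $D=\gamma(\partial_r+A)$, with $\gamma$ unitary and $A$ formally self-adjoint, both independent of $r$.

Condition 1 holds for every Dirac-type operator, with any smooth potential. We identify the two bundles over the collar by $\gamma$.

Suppose $v,Dv\in L^2$ and $I$ is a bounded interval. Then $v_I(r)=1_I(A)v(r,\cdot)$ solves $\partial_rv_I+Av_I=1_I(A)Dv$ on the collar, so it is continuous in $r$ with values in $L^2(N)$. The operator $D_{\rm APS}$ is $D$ restricted to those $v$ with $v_I(0)=0$ for all bounded $I\subset[0,\infty)$. This is the APS condition of [BS1, BB].

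Let $X=M\cup((-\infty,0]\times N)$, extend $D$ to $D_X$ as a product, and put
$$B=\begin{pmatrix}0&D_X^*\\ D_X&0\end{pmatrix}.$$
We write $\operatorname{tr}$ and $\operatorname{str}$ for the pointwise trace and supertrace of a smooth kernel on the diagonal.

The index density $\alpha(D)$ is the constant term in the small-time expansion of $\operatorname{str}e^{-tB^2}$. It vanishes in odd dimensions and wherever $D$ is a product. For a Dirac operator it is $\hat A\,\operatorname{ch}(E/S)$ [BGV]. A potential that anticommutes with Clifford multiplication does not change it, because such a potential contributes terms of lower Getzler order.

Two admissible operators $D_0,D_1$ *agree at infinity* if there are compact sets $K_i\subset M_i$ and an isometry $M_0\setminus K_0\cong M_1\setminus K_1$, covered by unitary bundle maps that identify the operators and the collar structures. We may assume that $K_i$ meets the collar in $[0,\varepsilon]\times L_i$. Differences of functions or operators are taken on the union of the two manifolds glued along their common part, after extension by zero.

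Let $A_0,A_1$ be self-adjoint admissible operators, on manifolds without boundary, that agree at infinity. Proposition 2.2 shows that
$$\Theta(t)=\operatorname{Tr}\big(A_1e^{-tA_1^2}-A_0e^{-tA_0^2}\big)$$
always exists and has an expansion in powers of $t^{1/2}$ as $t\to0$. Define
$$\eta_T(A_1,A_0)=\frac1{\sqrt\pi}\ \mathrm{f.p.}\!\int_0^Tt^{-1/2}\Theta(t)\,dt,\qquad \eta(A_1,A_0)=\lim_{T\to\infty}\eta_T(A_1,A_0).$$
Here the finite part f.p. is the constant term in the expansion of $\int_{t_0}^T$ as $t_0\to0$.

If the $A_i$ are Fredholm, $\Theta$ decays exponentially. Then the limit exists, and
$$\eta(s;A_1,A_0)=\frac1{\Gamma((s+1)/2)}\int_0^\infty t^{(s-1)/2}\Theta(t)\,dt$$
continues meromorphically to $\mathbb C$. If moreover the expansion of $\Theta$ has no $t^{-1/2}$ term, this function is regular at $0$, with value $\eta(A_1,A_0)$.

### Results

**Theorem A.** *Let $D_0,D_1$ be admissible operators that agree at infinity, with boundary operators $A_0,A_1$. Put $\mathfrak a=\int(\alpha(D_1)-\alpha(D_0))$.*

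*(i) The expansion of $\Theta$ has no $t^{-1/2}$ term. For every $t>0$,*
$$\int\big(\operatorname{str}e^{-tB_1^2}-\operatorname{str}e^{-tB_0^2}\big)=\mathfrak a-\tfrac12\,\eta_t(A_1,A_0),$$
*and the integral converges absolutely.*

*(ii) If the operators $A_i$ and $D_{i,\rm APS}$ are Fredholm, and $h_i=\dim\ker A_i$, then*
$$\operatorname{ind}D_{1,\rm APS}-\operatorname{ind}D_{0,\rm APS}=\mathfrak a-\frac{\eta(A_1,A_0)+h_1-h_0}{2}.$$

*(iii) Suppose instead that, for all compactly supported smooth $v$,*
$$\|wv\|\le\|B_0v\|\ \text{ on }X_0,\qquad \|wv\|\le\|B_1v\|+\|\zeta v\|\ \text{ on }X_1.\tag{1.1}$$
*Here $\zeta\in C_c^\infty(X_1)$ is real, and on each $X_i$ the weight $w$ is bounded, continuous, positive, and independent of $r$ on the cylinder. Then $\ker_{L^2}B_1$ is finite-dimensional, $\eta(A_1,A_0)$ exists, and*
$$\dim\ker_{L^2}D_{1,X}-\dim\ker_{L^2}D_{1,X}^*=\mathfrak a-\tfrac12\,\eta(A_1,A_0).$$

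For $M_0=\emptyset$, part (ii) is the APS theorem. For empty boundaries it is the Gromov–Lawson relative index theorem [GL].

By the Lichnerowicz formula, (1.1) holds for spin Dirac operators whenever $M_0$ and $\partial M_1$ have pointwise positive scalar curvature. Taking $M_0$ to be a cylinder, we obtain [S2, Theorem 1.2] without the curvature bound and without uniform positivity.

An admissible $D$ is *of Callias type* if $B=B'+\Psi$, where $B'$ is a graded Dirac operator and $\Psi$ is an odd self-adjoint bundle map, independent of $r$ on the collar, such that $W=B'\Psi+\Psi B'$ is a bundle map and $\Psi^2-|W|\ge c>0$ outside a compact subset of $M$. It is *strongly* of Callias type if $\Psi^2-|W|\to\infty$ on $M$. This covers the operators $D_E+i\Phi$ of [BS1], where $D_E$ is the Dirac operator of a Dirac bundle $E$, and the operators of [BS2].

An *almost compact cobordism* between $A_0$ and $A_1$ is a strongly Callias-type operator on a manifold with boundary $N_0\sqcup N_1$, with boundary operators $A_0$ and $-A_1$, that agrees at infinity with $\partial_r+A_0$ on $[0,\ell]\times N_0$.

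**Corollary B (the Braverman–Shi conjecture).** *For every almost compact cobordism $(M,D)$, in any dimension, $\eta(s;A_1,A_0)$ is defined, meromorphic and regular at $0$, and*
$$\eta(0;A_1,A_0)=2\operatorname{ind}D_{\rm APS}-2\int_M\alpha(D)+h_0+h_1 .$$
*The right side is the invariant of [BS1, BS2]. It is determined by the eigenvalues of $A_0$ and $A_1$, with multiplicities.*

Next we compute the index of a single Callias-type operator. Remove a large compact domain from $M$ and round the corner. This leaves a manifold $M'\subset M$ with smooth boundary $N'$, on which the Callias inequality holds. Choose compact domains $K\subset N$ and $\Sigma\subset N'$ such that $N\setminus K=N'\setminus\Sigma$, and such that $M'=M$ near the closure of this set.

In §5 we define a number $\eta(A;K)$ that depends only on the boundary data and on $K$. It is the relative eta invariant of $A$ and an invertible reference operator, plus a local integral that makes it independent of the reference. It is the classical $\eta(A)$ when $K=N$.

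**Theorem C.** *Let $\dim M$ be odd and let $D=D_E+i\Phi$ be of Callias type. Let $E_\pm$ be the positive and negative eigenbundles of $\Phi$ on $\Sigma$, graded by $-ic(\nu)$, where the unit normal $\nu$ points into $M'$. Then*
$$\operatorname{ind}D_{\rm APS}=\frac12\int_\Sigma\hat A(\Sigma)\big(\operatorname{ch}(E_+/S)-\operatorname{ch}(E_-/S)\big)-\frac{\eta(A;K)+\dim\ker A}{2}.$$

For $N=\emptyset$ this is the Callias theorem [An2], and for compact $N$ it is the theorem of [S0]. Formula (5.2) gives a version in all dimensions. Remark 5.4 shows that a relative or truncated eta invariant cannot be avoided.

**Method.** We use finite propagation speed [Ch, CGT], double operator integrals [BiS], and Melrose's idea of obtaining the eta term as a trace defect on a cylinder [Me]. Trace-class results like Proposition 2.2 go back to Bunke [Bu] and Carron [C2].

The main new estimate is Lemma 3.1. The manifolds $X_0$ and $X_1$ differ on a non-compact set, and their volume growth is arbitrary. But a wave of duration $\rho$ issuing from $M_i$ meets only $O(\rho)$ translates of one compact piece of that set. This makes the relative supertrace a tempered distribution.

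## 2. Relative traces

Let $\mathcal S$ be the Schwartz space on $\mathbb R$, let $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$, and let $\|\cdot\|_1$ be the trace norm. The letter $p$ denotes a continuous seminorm on $\mathcal S$ that may change from line to line. Fix an integer $m\ge2$ larger than the dimensions involved. Write $f(\lambda)=\int\hat f(s)e^{is\lambda}ds$, and say that $f$ has *band* $\rho$ if $\operatorname{supp}\hat f\subset[-\rho,\rho]$.

We use three standard facts about a formally self-adjoint admissible operator $H$ on a $d$-manifold without boundary.

**Finite propagation** [Ch, CGT]. The operator $H$ is essentially self-adjoint, and $e^{isH}$ propagates at speed at most $1$. If $f$ has band $\rho$, then $f(H)v$ is supported in the closed $\rho$-neighbourhood of $\operatorname{supp}v$ and depends only on $H$ near that set.

**Local ellipticity.** Let $\chi$ be bounded with compact support, and let $\tilde\chi$ be the indicator function of a neighbourhood of its support. On a compact domain, the inclusion of the $m$-th Sobolev space into $L^2$ is trace class. The interior elliptic estimate therefore gives, for any bounded operator $G$,
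$$\|\chi G\|_1\le C\big(\|\tilde\chi G\|+\|H^mG\|\big).\tag{2.1}$$
The constant depends only on the data in that neighbourhood. Likewise, $f(H)$ has a smooth kernel that depends continuously on $f\in\mathcal S$.

**Heat expansions** [G, Chapter 1]. Both $\operatorname{tr}e^{-tH^2}$ and $\operatorname{tr}He^{-tH^2}$ have local expansions in the powers $t^{j-d/2}$, $j\ge0$. The same holds for supertraces. The expansions are uniform on compact sets and in compact smooth families. They pass from closed to complete manifolds by finite propagation.

Suppose $Y=f(H_1)-f(H_0)$, possibly multiplied by an indicator function or a grading, is trace class. Testing against bounded compactly supported functions shows that its trace density has $L^1$ norm at most $\|Y\|_1$ and integral $\operatorname{Tr}Y$.

Fix an even $\theta\in C_c^\infty(-1,1)$ equal to $1$ near $0$. Decompose $f=\sum_{l\ge0}f^{(l)}$ by
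$$\widehat{f^{(0)}}=\theta\hat f,\qquad \widehat{f^{(l)}}(s)=\big(\theta(2^{-l}s)-\theta(2^{1-l}s)\big)\hat f(s).$$
The function $f^{(l)}$ has band $2^l$ and is even if $f$ is. Rapid decay of $\hat f$ and its derivatives shows that, for every $p$,
$$f\mapsto\textstyle\sum_l2^l\,p(f^{(l)})\ \text{ is a continuous seminorm on }\mathcal S.\tag{2.2}$$
For $f=e^{-t\lambda^2}$ and for $f=(\lambda+\delta)e^{-t(\lambda+\delta)^2}$, the explicit Fourier transform gives
$$p(f-f^{(0)})=O(t^\infty)\quad\text{as }t\to0,\ \text{uniformly for }|\delta|\le1.\tag{2.3}$$

Now let $H_0,H_1$ be any self-adjoint operators on Hilbert spaces. For bounded $V$ put
$$T_f(V)=i\int\hat f(s)\int_0^se^{i(s-s')H_1}\,V\,e^{is'H_0}\,ds'\,ds .$$
If a bounded operator $J$ maps $\operatorname{dom}H_0$ into $\operatorname{dom}H_1$ and $H_1J-JH_0=V$, Duhamel's formula gives $f(H_1)J-Jf(H_0)=T_f(V)$.

**Lemma 2.1.** *With $p$ depending only on $m$,*
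$$\|T_f(V)\|_1\le p(f)\Big(\|\langle H_1\rangle^{-1}V\langle H_0\rangle^{-m}\|_1+\|\langle H_1\rangle^{-m}V\langle H_0\rangle^{-1}\|_1\Big).$$

*Proof.* The definition of $T_f$ makes sense whenever $(1+|s|)\hat f\in L^1$. Splitting the inner integral gives
$$T_{fg}(V)=f(H_1)T_g(V)+T_f(V)g(H_0).$$
Let $u(\lambda)=(1-i\lambda)^{-1}=\int_0^\infty e^{-s}e^{is\lambda}ds$. Then $|u|=\langle\lambda\rangle^{-1}$ and $T_u(V)=iu(H_1)Vu(H_0)$. Hence
$$T_{u^m}(V)=i\sum_{a=1}^mu^a(H_1)Vu^{m+1-a}(H_0).$$
Write $f=u^mgu^m$ with $g\in\mathcal S$. Then
$$T_f(V)=T_{u^m}(V)\,(gu^m)(H_0)+T_g\big(u^m(H_1)Vu^m(H_0)\big)+(u^mg)(H_1)\,T_{u^m}(V).$$
The outer terms satisfy the bound with constant $m\sup|g|$. The middle term satisfies it with constant $\|s\hat g\|_{L^1}$. ∎

**Proposition 2.2.** *Let $A_0,A_1$ be self-adjoint admissible operators, on $d$-manifolds without boundary, that agree at infinity. Then $\|f(A_1)-f(A_0)\|_1\le p(f)$, so*
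$$\tau(f)=\operatorname{Tr}\big(f(A_1)-f(A_0)\big)$$
*is a tempered distribution. As $t\to0$, the function $\tau((\lambda+\delta)e^{-t(\lambda+\delta)^2})$ has an expansion in the powers $t^{j-d/2}$, uniformly for $|\delta|\le1$. If the $A_i$ are Fredholm, $\Theta(t)$ decays exponentially as $t\to\infty$.*

*Proof.* Choose a smooth function $\psi$ that vanishes near $K_0$ and $K_1$ and equals $1$ outside a compact set. Then $V=A_1\psi-\psi A_0$ is a compactly supported bundle map, and
$$f(A_1)-f(A_0)=T_f(V)+f(A_1)(1-\psi)-(1-\psi)f(A_0).\tag{2.4}$$
The trace-norm bound follows from Lemma 2.1 and (2.1).

For functions of band $1$, the relative trace density is supported in a fixed compact set. By (2.3), the complement of that set contributes $O(t^\infty)$ to the heat trace. The local expansions now give the second claim.

Finally, suppose both spectra meet $(-2c,2c)$ at most in $0$. We may then multiply $\lambda e^{-t\lambda^2}$ by a cutoff that vanishes on $[-c,c]$ without changing its trace. The product decays exponentially in $\mathcal S$ as $t\to\infty$. ∎

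Since $\tau$ is the integral of a difference of densities, $\eta(A_2,A_0)=\eta(A_2,A_1)+\eta(A_1,A_0)$ whenever the terms exist.

## 3. Proof of Theorem A(i)

For even $f\in\mathcal S$ put $s_f=\operatorname{str}f(B_1)-\operatorname{str}f(B_0)$.

Let $B_i^{\rm cyl}$ be the product operator on $\mathbb R\times N_i$. Its square is $-\partial_r^2+A_i^2$ on both summands, so $\operatorname{str}f(B_i^{\rm cyl})=0$. If $f$ has band $\rho$, finite propagation therefore gives $s_f=0$ for $r<-\rho$. It also gives $s_f=0$ at distance greater than $\rho$ from the sets $\tilde K_i=K_i\cup((-\infty,0]\times L_i)$.

**Lemma 3.1.** *For all even $f\in\mathcal S$ we have $\|s_f\|_{L^1}\le p(f)$.*

*Proof.* Choose a smooth function $\psi$ that vanishes near $\tilde K_0$ and $\tilde K_1$, is independent of $r$ for $r\le0$, and equals $1$ on $M_i$ outside a compact set. Put $V=B_1\psi-\psi B_0$, a bounded bundle map.

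Cut $\operatorname{supp}(1-\psi)$ into its part in the $M_i$ and its parts in the slabs $-j\le r<1-j$, $j\ge1$. Call their indicator functions $\chi_0,\chi_1,\dots$, and put $V_j=\chi_jV\chi_j$. For $j\ge1$ these pieces are translates of one relatively compact set. So (2.1) gives
$$\|\chi_j\langle B_i\rangle^{-m}\|_1\le C\quad\text{uniformly in }j.$$

Let $f$ have band $\rho$, and let $\Pi$ be the indicator function of the complement of $\{r<-\rho\}$. For $|s|\le\rho$, sections in the range of $e^{isB_0}\Pi$ vanish on $\{r<-2\rho\}$. Thus (2.4), applied to the $B_i$, gives
$$\big(f(B_1)-f(B_0)\big)\Pi=\sum_{j\le2\rho+1}\Big[T_f(V_j)+f(B_1)\chi_j(1-\psi)-(1-\psi)\chi_jf(B_0)\Big]\Pi.\tag{3.1}$$
By Lemma 2.1, each summand has trace norm at most $p(f)$. Since $s_f=\Pi s_f$, we obtain $\|s_f\|_{L^1}\le(1+\rho)p(f)$.

For general $f$ we have $s_f=\sum_ls_{f^{(l)}}$ pointwise, and (2.2) finishes the proof. ∎

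Hence $S(f)=\int s_f$ is a continuous functional on even Schwartz functions. Let $\tau$ be the distribution of the boundary pair $(A_1,A_0)$.

**Lemma 3.2.** *For even $k\in\mathcal S$,*
$$S(\lambda^2k)=\tau(q),\qquad\text{where}\quad q(\lambda)=\frac\lambda{2\pi}\int_{\mathbb R}k\big(\sqrt{\xi^2+\lambda^2}\big)\,d\xi .$$

*Proof.* The map $k\mapsto q$ is continuous from even Schwartz functions to $\mathcal S$. Both sides are therefore continuous in $k$, and we may assume that $k$ has band $\rho$.

Let $Q_i$ be the upper right entry of $B_ik(B_i)$. Then $B_i^2k(B_i)=\operatorname{diag}(Q_iD_i,D_iQ_i)$. For $\varphi\in C_c^\infty(X_i)$, the kernel of $\varphi Q_i$ is smooth and compactly supported. Integration by parts gives $\operatorname{Tr}(\varphi Q_iD_i)=\operatorname{Tr}(D_i\varphi Q_i)$, and so
$$\int\varphi\,\operatorname{str}\big(B_i^2k(B_i)\big)=\int\operatorname{tr}\big([D_i,\varphi]\,Q_i\big).\tag{3.2}$$

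Let $Z$ be the closed $\rho$-neighbourhood of $\tilde K_0\cup\tilde K_1$. Outside $Z$, the kernels of $Q_0$ and $Q_1$ agree on the diagonal. Let $a(r)$ be smooth, equal to $0$ for $r\le-\rho-2$, and equal to $1$ for $r\ge-\rho-1$ and on the $M_i$. Since $Z\cap\operatorname{supp}a$ is compact, we can choose $\varphi$ on both manifolds, the same on their common part, with $\varphi=a$ near $Z$.

Subtract the two identities (3.2). The left side becomes $S(\lambda^2k)$, because $\varphi=1$ on the support of $s_{\lambda^2k}$. The right side becomes $\int a'(r)(\operatorname{tr}Q_1-\operatorname{tr}Q_0)$.

On $\operatorname{supp}a'$, the kernel of $Q_i$ equals that of the cylinder operator
$$(-\partial_r+A_i)\,k\Big(\sqrt{-\partial_r^2+A_i^2}\Big).$$
By Fourier transformation in $r$, its restriction to $r=r'$ is the kernel of
$$\frac1{2\pi}\int(-i\xi+A_i)\,k\Big(\sqrt{\xi^2+A_i^2}\Big)d\xi=q(A_i).$$
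As $\int a'=1$, the right side is $\tau(q)$. ∎

Put $S_t=S(e^{-t\lambda^2})$. Lemma 3.2 with $k=e^{-t\lambda^2}$ gives $\frac{d}{dt}S_t=-(4\pi t)^{-1/2}\Theta(t)$. Hence
$$S_T=S_{t_0}-\frac1{2\sqrt\pi}\int_{t_0}^Tt^{-1/2}\Theta(t)\,dt.\tag{3.3}$$

By Lemma 3.1 and (2.3), $S_{t_0}$ equals the integral of its density over a fixed compact set, up to $O(t_0^\infty)$. So it has an expansion in powers of $t_0^{1/2}$, with constant term $\mathfrak a$ and no logarithm. Comparing the coefficients of $\log t_0$ in (3.3) shows that $\Theta$ has no $t^{-1/2}$ term. Comparing constant terms gives $S_T=\mathfrak a-\frac12\eta_T$. ∎

## 4. Proof of Theorem A(ii) and Corollary B

**Lemma 4.1.** *If $A$ has a bounded inverse, then $D_{\rm APS}$ and $D_X$ have isomorphic kernels and isomorphic cokernels.*

*Proof.* Let $P_\pm$ be the positive and negative spectral projections of $A$. On $\mathbb R\times N$, the operator $\partial_r+A$ has the bounded inverse
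$$(Gg)(r)=\int_{-\infty}^re^{-(r-r')A}P_+g(r')\,dr'-\int_r^\infty e^{-(r-r')A}P_-g(r')\,dr' .$$
Let $\beta(r)$ be a cutoff equal to $1$ for $r\le\varepsilon/3$ and to $0$ for $r\ge2\varepsilon/3$. Put
$$\mathcal V=\{v\in\operatorname{dom}D_X:\ Dv=0\text{ for }r<0\}.$$
We claim that restriction to $M$ is a bijection $\mathcal V\to\operatorname{dom}D_{\rm APS}$.

If $v\in\mathcal V$, then $v_I(r)=e^{-rA}v_I(0)$ for $r\le0$. So $v$ is determined by its restriction, and square integrability forces the APS condition.

Conversely, let $v\in\operatorname{dom}D_{\rm APS}$. Put $g=D(\beta v)$ for $r>0$ and $g=0$ for $r<0$. On $r>0$, the section $Gg-\beta v$ is an $L^2$ solution of the homogeneous equation. Its positive spectral part is zero because it vanishes at $r=0$. Its negative part is zero because it would otherwise grow. Hence $Gg+(1-\beta)v$ belongs to $\mathcal V$ and extends $v$. This proves the claim.

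The claim identifies the kernels. It also shows that extension by zero is injective on cokernels. This map is surjective too, since any $g\in L^2$ supported in $r<0$ agrees there with $D(\beta Gg)$. ∎

*Proof of Theorem A(ii).* Suppose first that the $A_i$ are invertible. By Lemma 4.1 the $B_i$ are Fredholm. Choose an even $f\in C_c^\infty(\mathbb R)$, equal to $1$ near $0$, whose support meets their spectra at most in $0$. Then
$$S(fe^{-t\lambda^2})=\operatorname{ind}D_{1,\rm APS}-\operatorname{ind}D_{0,\rm APS}\quad\text{for all }t.$$
Also $(1-f)e^{-t\lambda^2}\to0$ in $\mathcal S$ as $t\to\infty$. The formula follows by letting $t\to\infty$ in (i).

In general, choose a smooth function $b$ of $r$ that equals $r$ near the boundary and is constant outside the collar. Put $D_i^\delta=e^{-\delta b}D_ie^{\delta b}$. These operators are admissible, on a smaller collar, and agree at infinity. Their boundary operators are $A_i+\delta$.

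For small $\delta>0$, the interval $[-\delta,0)$ misses both spectra. Then $A_i+\delta$ is invertible, and multiplication by $e^{\delta b}$ identifies the APS problems of $D_i^\delta$ and $D_i$. So the index difference equals
$$\int\big(\alpha(D_1^\delta)-\alpha(D_0^\delta)\big)-\tfrac12\eta(A_1+\delta,A_0+\delta).$$

Let $\delta\downarrow0$. The first term tends to $\mathfrak a$. The part of the eta integral over $t\le1$ converges to its value at $\delta=0$, by the uniform expansion in Proposition 2.2. For $t\ge1$,
$$\tau\big((\lambda+\delta)e^{-t(\lambda+\delta)^2}\big)=(h_1-h_0)\,\delta e^{-t\delta^2}+R_\delta(t),$$
where $R_\delta(t)=O(e^{-ct})$ uniformly in $\delta$, and $R_\delta(t)\to\Theta(t)$. Since $\pi^{-1/2}\int_1^\infty t^{-1/2}\delta e^{-t\delta^2}dt\to1$, we get
$$\eta(A_1+\delta,A_0+\delta)\to\eta(A_1,A_0)+h_1-h_0.\qquad∎$$

*Proof of Corollary B.* The $A_i$ have discrete spectrum and $D_{\rm APS}$ is Fredholm [BS1, BS2]. Compare $D$ with $\partial_r+A_0$ on $[0,\ell]\times N_0$.

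The APS problem of this cylinder is bijective on the positive spectral subspace of $A_0$, by integrating from $r=0$. It is bijective on the negative subspace, by integrating from $r=\ell$. On $\ker A_0$ it is $\partial_r$ with Dirichlet conditions at both ends. Its index is therefore $-h_0$.

The two boundary operators are $A_0\oplus(-A_1)$ and $A_0\oplus(-A_0)$. Their function $\Theta$ is minus that of the pair $(A_1,A_0)$. Theorem A(i) gives regularity at $0$, and Theorem A(ii) gives
$$\operatorname{ind}D_{\rm APS}+h_0=\int_M\alpha(D)-\tfrac12\big(-\eta(A_1,A_0)+h_1-h_0\big).$$
This is the stated formula.

For $f\in C_c^\infty(\mathbb R)$, the number $\tau(f)$ is a difference of two finite sums over eigenvalues. By density, the eigenvalues determine $\tau$, and hence $\eta$. ∎

## 5. The index of a single Callias-type operator

A *mass* for $D$ on a subset of $M$ is a unitary bundle map $\mu$ on that subset, independent of $r$ on a collar, such that $\mu^*D+D^*\mu$ is a bundle map bounded below by some $c>0$. For a self-adjoint operator $A$ we also require the mass to be self-adjoint, and call it $\sigma$. On the collar,
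$$\mu^*D+D^*\mu=(\mu^*-\mu)\partial_r+\mu^*A+A\mu .$$
So a mass for $D$ restricts to a mass for $A$.

**Lemma 5.1.** *An operator of Callias type has a mass outside a compact set, namely the lower left entry $\mu$ of $\operatorname{sgn}\Psi$.*

*Proof.* Put $\sigma=\operatorname{sgn}\Psi$. Like $\Psi$, it anticommutes with the symbol of $B$. So $G=\sigma B+B\sigma$ is a bundle map. It commutes with $\sigma$, and its upper left entry is $\mu^*D+D^*\mu$.

Average the inequality $B\Psi+\Psi B=W+2\Psi^2\ge\Psi^2$ with its conjugate by $\sigma$. Since $B+\sigma B\sigma=\sigma G$, the result is $G|\Psi|+|\Psi|G\ge2\Psi^2$. Thus $G'=G-|\Psi|$ satisfies $G'|\Psi|+|\Psi|G'\ge0$. Evaluating on eigenvectors of $G'$ shows that $G'\ge0$. Hence $G\ge|\Psi|\ge\sqrt c$. ∎

**Lemma 5.2.** *If $D$ has a mass outside a compact set, then $A$ and $D_{\rm APS}$ are Fredholm. If it has a mass everywhere, they are invertible.*

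*Proof.* Extend $\mu$ along the cylinder. On sections supported where $\mu$ is defined, $2\operatorname{Re}\langle Dv,\mu v\rangle\ge c\|v\|^2$. So $D$ and $D^*$, and likewise $A$, are bounded below by $c/2$ on such sections. With Lemma 4.1, this gives the second claim.

A self-adjoint admissible operator that is bounded below on sections supported outside a compact set is Fredholm [An1, Theorem 2.1]. So $A$ is Fredholm. Replacing $D$ by $D^\delta$ with $\delta$ small, we keep the mass and may assume that $A$ is invertible. Then $B$ is also bounded below on sections supported in $r<0$.

Choose functions of $r$ with $\varphi_1^2+\varphi_2^2=1$ and $|\varphi_i'|\le C/T$, such that $\varphi_1=0$ for $r\ge-1$ and $\varphi_2=0$ for $r\le-T$. If $v$ is supported outside a large compact set, the two lower bounds apply to $\varphi_1v$ and $\varphi_2v$. They give $c'\|v\|\le\|Bv\|+(C'/T)\|v\|$. Taking $T$ large shows that $B$ is Fredholm, and Lemma 4.1 applies. ∎

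Let $A$ have a mass $\sigma$ everywhere. The operator $A^\flat=\frac12(A-\sigma A\sigma)$ has the same principal symbol as $A$ and anticommutes with $\sigma$. Let $A^+$ be its component from $\ker(\sigma-1)$ to $\ker(\sigma+1)$. Fix a smooth $\kappa:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Define an operator on $[0,1]\times N$ and a local density on $N$ by
$$D^A=\partial_r+(1-\kappa)A+\kappa(A^\flat+\sigma),\qquad \omega(A)=\alpha(A^+)+2\int_0^1\alpha(D^A)\,dr .$$
If $\dim N$ is even, then $\omega(A)=\alpha(A^+)$.

**Proposition 5.3.** *Suppose $A_0,A_1$ have masses everywhere, and the pairs $(A_i,\sigma_i)$ agree at infinity. Then*
$$\eta(A_1,A_0)=\int\big(\omega(A_1)-\omega(A_0)\big).$$

*Proof.* The map $\sigma_i$ is a mass for $D^{A_i}$. So both APS problems and their boundary operators are invertible, and Theorem A(ii) gives
$$\eta(A_1,A_0)-\eta(A_1^\flat+\sigma_1,A_0^\flat+\sigma_0)=2\int\big(\alpha(D^{A_1})-\alpha(D^{A_0})\big).$$
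Since $(A^\flat+\sigma)^2=(A^\flat)^2+1$, we have
$$\operatorname{tr}\big((A^\flat+\sigma)e^{-t(A^\flat+\sigma)^2}\big)=e^{-t}\operatorname{tr}\big(\sigma e^{-t(A^\flat)^2}\big).$$
Apply Theorem A(i), with empty boundary, to $A_0^+$ and $A_1^+$. It shows that the function $\Theta$ of the pair $A_i^\flat+\sigma_i$ is $e^{-t}\int(\alpha(A_1^+)-\alpha(A_0^+))$. Finally, $\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-t}dt=1$. ∎

Now let $A$ have a mass $\sigma$ on $N\setminus K$, with $K$ compact. A *reference* is a self-adjoint admissible operator $A'$ with a mass everywhere, which outside a compact set $K'$ is identified with $(N\setminus K,A,\sigma)$. Define
$$\eta(A;K)=\eta(A,A')+\int_{K'}\omega(A').\tag{5.1}$$
By Proposition 5.3 and additivity, this number does not depend on the reference. If $K=N$, the empty reference gives $\eta(A;N)=\eta(A)$. For two operators with a common reference, $\eta(A_1;K_1)-\eta(A_0;K_0)=\eta(A_1,A_0)$.

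*Proof of Theorem C.* We first allow any dimension, and any admissible Dirac-type $D$ with a mass $\mu$ on $M'$. We construct an admissible operator $D'$ on $M'$ that has a mass everywhere and agrees with $D$ at infinity.

Take a thin normal collar $[0,\varepsilon']\times N'$ in $M'$, with metric $dr^2+g_r$. Trivialize the bundles unitarily along $r$, extending the given product structure near the closure of $N\setminus K$. Let $\phi$ be a smooth self-map of $[0,\varepsilon']$, equal to $0$ near $0$ and to the identity near $\varepsilon'$. Replace $g_r$, the principal symbol and $\mu$ at $(r,y)$ by their values at $(\phi(r),y)$.

This changes the data only on a compact set and makes them a product near $N'$. It preserves the Clifford relations. It also preserves the algebraic condition that $\mu^*D+D^*\mu$ has order zero.

Choose a self-adjoint operator on $N'$ with the resulting tangential symbol, equal to $A$ near the closure of $N\setminus K$. A partition of unity gives an admissible operator on $M'$ with this boundary operator, equal to $D$ outside a compact set disjoint from that closure.

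Finally add $T\chi\mu$. Here $\chi\ge0$ is compactly supported, equals $1$ on that compact set, vanishes on $N\setminus K$, and is independent of $r$ near $N'$. For large $T$, the map $\mu$ is a mass everywhere for the resulting operator $D'$.

The boundary operator $A'$ of $D'$ is a reference, with $K'=\Sigma$. By Lemma 5.2, $A'$ and $D'_{\rm APS}$ are invertible. Theorem A(ii) and (5.1) now give, in every dimension,
$$\operatorname{ind}D_{\rm APS}=\int\big(\alpha(D)-\alpha(D')\big)+\frac12\int_\Sigma\omega(A')-\frac{\eta(A;K)+\dim\ker A}2.\tag{5.2}$$

Now let $\dim M$ be odd and $D=D_E+i\Phi$, so that $\mu=i\operatorname{sgn}\Phi$. The first integral vanishes. Put $\Gamma=-ic(\nu)$, and let $D_{N'}$ be the Dirac operator of the induced Dirac bundle on $N'$. It anticommutes with $\Gamma$. In the construction we may take
$$A'=D_{N'}+\Gamma\Phi+T\chi\sigma',\qquad\sigma'=\Gamma\operatorname{sgn}\Phi .$$
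The last two terms of $A'$ commute with $\sigma'$, so
$$(A')^\flat=\tfrac12\big(D_{N'}+\operatorname{sgn}\Phi\;D_{N'}\operatorname{sgn}\Phi\big).$$
This is the direct sum of the Dirac operators of $E_+$ and $E_-$ with the projected connections. The grading $\sigma'$ equals $\pm\Gamma$ on $E_\pm$. By the local index theorem,
$$\omega(A')=\hat A(\Sigma)\big(\operatorname{ch}(E_+/S)-\operatorname{ch}(E_-/S)\big)\quad\text{on }\Sigma.\qquad∎$$

**Remark 5.4.** On $\mathbb R\times S^1$, let $A_1$ be the chirality operator plus the Dirac operator twisted by a line bundle with identical unit bumps of flux in the strips $(k,k+1)\times S^1$, $k\ge0$. Define $A_0$ in the same way with $k\ge1$. These operators agree at infinity, and Proposition 5.3 gives $\eta(A_1,A_0)=\pm1$. They are also isomorphic, by translation. So the relative eta invariant of Fredholm operators is not the difference of any isomorphism invariant of single operators.

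## 6. Proof of Theorem A(iii)

By (i), it suffices to show that the kernel is finite-dimensional and that $S_t$ tends to the $L^2$-index as $t\to\infty$. The compactness argument in Step 1 follows Carron's theory of operators that are non-parabolic at infinity [C1].

Add a finite piece of the cylinder to each $M_i$ and enlarge the $K_i$, so that $\operatorname{supp}\zeta\subset K_1$. Take $\psi,V,\chi_j$ as in Lemma 3.1. The weight $w$ is bounded below on the $1$-neighbourhood of $\operatorname{supp}(1-\psi)$. The inequalities (1.1) extend to the domains of the $B_i$.

**Step 1: the kernel.** Suppose $v_n\in\operatorname{dom}B_1$, $\|wv_n\|=1$ and $B_1v_n\to0$. By Rellich's theorem, $\zeta v_n$ converges along a subsequence. By (1.1), along that subsequence $wv_n\to wv$ in $L^2$, for some $v\ne0$ with $B_1v=0$.

We claim that $v\in L^2$. The sections $B_0(\psi v_n)$ converge in $L^2$ to $g=[B_0,\psi]v$. For $u\in\operatorname{dom}B_0$,
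$$|\langle g,u\rangle|\le C\|wu\|\le C\|B_0u\|.$$
So $g=B_0v'$ for some $v'\in\operatorname{dom}B_0$. Then $\|w(\psi v_n-v')\|\le\|B_0(\psi v_n-v')\|\to0$, whence $\psi v=v'\in L^2$. Also $(1-\psi)v\in L^2$, by the lower bound on $w$. This proves the claim.

Applied to sequences in $\mathcal K=\ker_{L^2}B_1$, this argument shows that $\dim\mathcal K<\infty$. Let $P$ be the orthogonal projection onto $\mathcal K$. We also obtain
$$\|wv\|\le C\big(\|B_1v\|+\|P\zeta^2v\|\big).\tag{6.1}$$
Otherwise the argument would produce a nonzero $v\in\mathcal K$ with $P\zeta^2v=0$. Then $\zeta v=0$, contradicting (1.1).

**Step 2: removing the kernel.** Let $\mathcal K'$ be a copy of $\mathcal K$ with the opposite grading. On $L^2(X_1)\oplus\mathcal K'$ define the odd self-adjoint operators
$$F(v,k)=(\zeta^2k,\ P\zeta^2v),\qquad \tilde B=(B_1\oplus0)+F.$$
Pairing the first component of $\tilde B(v,k)$ with $k$ gives $\|\zeta k\|^2$, which is at least $c\|k\|^2$. So $\|\tilde B(v,k)\|$ controls $\|k\|$, and then $\|B_1v\|$. By (6.1),
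$$\|wv\|+\|k\|\le C\|\tilde B(v,k)\|.\tag{6.2}$$

Put $H_z=(B_1\oplus0)+zF$. Since $F$ has finite rank and $H_z$ is odd,
$$\frac d{dz}\operatorname{Str}\big(e^{isH_z}-e^{isH_0}\big)=i\int_0^s\operatorname{Str}\big(e^{i(s-2s')H_z}F\big)\,ds'=i\operatorname{Str}\Big(\frac{\sin sH_z}{H_z}F\Big).$$
The last operator is odd, so its supertrace is zero. Hence $\operatorname{Str}(f(\tilde B)-f(B_1\oplus0))=0$ for $f\in\mathcal S$.

The operator $F$ vanishes on sections supported in the cylinder. So waves for $\tilde B$ that start there agree with those for $B_1$ until they leave it. Let $\iota$ denote the $L^2$-index. For even $f$ of band $\rho$, with $\Pi$ as in Lemma 3.1, it follows that
$$S(f)-f(0)\,\iota=\operatorname{Str}\big((f(\tilde B)-f(B_0))\Pi\big).\tag{6.3}$$
Here $\Pi$, $\chi_0$ and $1-\psi$ act as the identity on $\mathcal K'$. Since $\tilde B\psi-\psi B_0=V$, formula (3.1) holds with $\tilde B$ in place of $B_1$.

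**Step 3: a low-energy bound.** Let $H$ be $\tilde B$ or $B_0$, and let $R\ge1$. By (1.1) and (6.2), $\|\tilde\chi_jv\|\le C\|Hv\|$ uniformly in $j$. With (2.1) this gives
$$\|\chi_j\langle RH\rangle^{-1}\|\le C/R,\qquad b_j^H(R):=\|\chi_j\langle RH\rangle^{-m}\|_1\le C/R.\tag{6.4}$$
To apply (2.1) to $\tilde B$, note that $\tilde B^m-(B_1\oplus0)^m$ is a bounded operator that factors through $\chi_0$.

Let $f$ be even, of band $\rho$. Apply (6.3) and (3.1) to $f(R\,\cdot)$, which has band $\rho R$. Estimate the terms by Lemma 2.1 for the operators $R\tilde B$, $RB_0$ and $RV_j$. The first bound in (6.4) absorbs the factor $R$, and we get
$$\big|S(f(R\,\cdot))-f(0)\,\iota\big|\le p(f)\sum_H\ \sum_{j\le2\rho R+1}b_j^H(R)\le C(1+\rho)\,p(f).\tag{6.5}$$

**Step 4: the double sum tends to zero for fixed $\rho$.** Fix $\delta>0$. By (6.4), the terms with $j\le\delta R+1$ contribute at most $C(\delta+2/R)$.

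For the other terms, let $a$ be the convolution of $\langle\lambda\rangle^{-m}$ with a nonzero, nonnegative Schwartz function of band $\delta$. Then $a$ has band $\delta$, and it is bounded above and below by positive multiples of $\langle\lambda\rangle^{-m}$. Let $B^{\rm cyl}$ be the cylinder operator belonging to $H$. For $j>\delta R+1$, finite propagation gives $a(RH)\chi_j=a(RB^{\rm cyl})\chi_j$. By translation invariance,
$$b_j^H(R)\le C_\delta\,\|\chi_1\langle RB^{\rm cyl}\rangle^{-m}\|_1 .$$

We show that the right side is $o(1/R)$. Translating compactly supported sections far down the cylinder in (1.1) gives $\|wv\|\le\|B^{\rm cyl}v\|$. So $Y=B^{\rm cyl}\langle B^{\rm cyl}\rangle^{m-1}$ is injective with dense range, and $\|Yv\|$ controls the $m$-th Sobolev norm of $v$ near $\operatorname{supp}\chi_1$. Hence $Yv\mapsto\chi_1v$ extends to a trace-class operator $Z$, and
$$R\,\chi_1\langle RB^{\rm cyl}\rangle^{-m}=Z\cdot RY\langle RB^{\rm cyl}\rangle^{-m}.$$
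The last factor is the function $R\lambda\langle\lambda\rangle^{m-1}\langle R\lambda\rangle^{-m}$ of $B^{\rm cyl}$. It is self-adjoint, has norm at most $1$, and tends strongly to $0$. So the product tends to $0$ in trace norm.

The upper limit of the double sum as $R\to\infty$ is therefore at most $C\delta$, with $C$ independent of $\delta$. Hence the sum tends to zero.

**Step 5: conclusion.** Apply (6.5) to the pieces $f^{(l)}$ of $f=e^{-\lambda^2}$. Each error tends to $0$ by Step 4. It is also bounded by $C2^lp(f^{(l)})$, which is summable by (2.2). Dominated convergence gives $S_{R^2}\to\iota$. ∎
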